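\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sC}{\mathscr C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bT}{\mathbf T}
\newcommand{\bG}{\mathbf G}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Uniform K-stability of polarized $G$-varieties of complexity 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic 0 and $(X,L)$ a polarized klt $G$-variety of complexity 1 and dimension $n$. We prove a necessary and sufficient combinatorial criterion of uniform K-stability, valid for every ample $L$ and every genus of the quotient curve. It extends the criterion of Y. Li and Z. Li for the anticanonical polarization. The criterion is the strict positivity of an explicit functional of Lipschitz concave functions on finitely many polytopes. For smooth $X$ it yields an existence criterion of cscK metrics. It reduces to finitely many barycenter conditions when $-K_X-\frac{\bar S}{n+1}L$ is big, where $\bar S$ is the mean scalar curvature, and the constant $\frac1{n+1}$ is optimal.
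\end{abstract}
\maketitle

\section{Introduction}

The Yau-Tian-Donaldson conjecture relates constant scalar curvature K\"ahler (cscK) metrics on a polarized manifold to K-stability. Its uniform version is now a theorem, by work of C. Li \cite{Li1}, Boucksom-Jonsson \cite{BJ2} and Trusiani \cite{Tr}. To apply it, one needs to express uniform K-stability in terms of computable data.

This can be done when a large group acts. Let $G$ be a connected reductive group over an algebraically closed field ${\rm k}$ of characteristic 0, with Borel subgroup $B$. The complexity of a normal $G$-variety $X$ is the transcendence degree of ${\rm k}(X)^B$. In complexity 0, K-stability for an arbitrary polarization was turned into a problem on concave functions by Donaldson \cite{Do} for toric varieties and by Delcroix \cite{De} for spherical varieties. In complexity 1, Ilten-S\"u\ss\ \cite{IS} found a barycenter criterion for Fano varieties with a torus action. Y. Li and Z. Li \cite[Theorem 1.1]{LL} extended it to $\Q$-Fano $G$-varieties and showed that it characterizes uniform K-stability. Both results concern $L=-K_X$. Other polarizations have been studied in special cases, such as toric bundles over a curve \cite{ACGT,Ju}.

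In this paper we treat all polarizations. Let $(X,L)$ be a polarized $G$-variety of complexity 1 and dimension $n$, and put $\bar S=-nK_X\cdot L^{n-1}/L^n$. We use the following data, recalled in Section 2:
\begin{itemize}
\item the smooth projective curve $C$, of genus $g$, with ${\rm k}(C)={\rm k}(X)^B$, and the weight lattice $\Gamma$;
\item the valuation cones $\sV_x\subset\Gamma_\R^*\times\R_{\geq0}$ for $x\in C$, their common face $\sV_{\rm c}\subset\Gamma_\R^*$, and its linear part $\sA$;
\item the moment polytope $\Delta$, with the Duistermaat-Heckman polynomial $\pi$;
\item the concave piecewise linear functions $A_x$ on $\Delta$, almost all zero, and their sum $A\geq0$.
\end{itemize}
Let $h_x(\lambda)$ be the least positive integer with $h_x(\lambda)\nabla A_x(\lambda)\in\Gamma^*$. Set
$$\chi=2-2g-\sum_{x\in C}\Big(1-\frac1{h_x}\Big),\qquad V=\int_\Delta A\pi\,d\lambda,$$
$$\Delta_x=\{(\lambda,t)\in\Delta\times\R\mid -A_x(\lambda)\leq t\leq A(\lambda)-A_x(\lambda)\}.$$
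Define a signed measure $\nu_x$ and a linear functional $\bF_x$ on $\Delta_x$ by
\begin{align*}
\int u\,d\nu_x={}&\int_{\Delta_x}u\,\langle\nabla\pi,2\rho\rangle\,d\lambda\,dt+\int_{\partial\Delta}\Big(\int_{-A_x}^{A-A_x}u\,dt\Big)\pi\,d\sigma\\
&+\int_\Delta\Big(\frac1{h_x}u(\lambda,-A_x)+\Big(\chi-\frac1{h_x}\Big)u(\lambda,A-A_x)\Big)\pi\,d\lambda,\\
\bF_x(u)={}&\frac1V\Big(\bar S\int_{\Delta_x}u\,\pi\,d\lambda\,dt-\int u\,d\nu_x\Big).
\end{align*}
If $u$ depends only on $\lambda$, then $\bF_x(u)$ is independent of $x$ and we write $\bF(u)$.

Outside a finite set $\Sigma_0\subset C$, the data over $x$ do not depend on $x$ (Lemma \ref{generic}). Let $\Sigma$ consist of $\Sigma_0$ and one more point. Let $\sC$ be the set of tuples $f=(f_x)_{x\in\Sigma}$, where $f_x$ is a Lipschitz concave function on $\Delta_x$ with gradient in $\sV_x$. For $f\in\sC$ put
$$\bar f(\lambda)=\max\Big\{\min_{x\in\Sigma}f_x(\lambda,t_x)\ \Big|\ (\lambda,t_x)\in\Delta_x,\ \sum_{x\in\Sigma}t_x=0\Big\},\qquad w_x=\max\{\bar f-f_x,0\},$$
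\begin{equation}\label{M-def}
\bM(f)=\bF(\bar f)-\sum_{x\in\Sigma}\bF_x(w_x).
\end{equation}
We call $f$ \emph{trivial} if all $w_x$ vanish and $\bar f$ is affine with gradient in $\sA$. As in \cite{LL}, let $\bG$ be the group generated by $G$ and the torus $\bT$ of central automorphisms corresponding to $\sA$. Our main result is

\begin{theo}\label{main}
Let $(X,L)$ be any polarized $G$-variety of complexity 1 with klt singularities. Then $(X,L)$ is $G$-equivariantly K-semistable if and only if $\bM\geq0$ on $\sC$. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $\bM\geq0$ on $\sC$, with equality only for trivial tuples;
\item[(2)] $(X,L)$ is $\bG$-uniformly K-stable;
\item[(3)] $c_1(L)$ contains a cscK metric. For this item we assume that ${\rm k}=\mathbb C$ and that $X$ is smooth and not $G\times{\rm k}^\times$-spherical.
\end{itemize}
\end{theo}

In particular, these properties depend neither on the moduli of $C$ nor on the position of the points of $\Sigma$.

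Condition (1) involves no uniform constant, no unbounded functions and only finitely many points of $C$. The main step is an a priori gradient estimate for destabilizing test configurations (Proposition \ref{gradient}), which confines the problem to a compact subset of $\sC$. Earlier results deducing uniform stability from strict positivity assume positivity on larger classes: convex functions integrable on the boundary in the toric case \cite{Do,CLS}, and all non-Archimedean metrics of finite energy in the smooth case \cite{BJ2}.

\begin{rem}
Smooth $G\times{\rm k}^\times$-spherical varieties are covered by \cite{De} and Odaka's appendix to it.
\end{rem}

We next determine when affine functions suffice. Since $\bF_x(1)=0$, there is a rational vector $\mathbf c_x\in\Gamma_\R\times\R$ with $\bF_x(u)=\langle\mathbf c_x,\nabla u\rangle$ for all affine $u$. If $\bar S\neq0$, it is $\bar S$ times the difference of the barycenters of $\pi\,d\lambda\,dt$ and $\nu_x$. Let $\sA_x\subset\sV_x$ be the face parameterizing product test configurations \cite[Proposition 4.6]{LL}.

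\begin{theo}\label{bary}
In Theorem \ref{main}, suppose that $g=0$ and that $\theta=-K_X-\frac{\bar S}{n+1}L$ is pseudoeffective. Then $(X,L)$ is $G$-equivariantly K-semistable if and only if $\mathbf c_x\in\sV_x^\vee$ for all $x\in C$. If $\theta$ is big, the following are equivalent:
\begin{itemize}
\item[(1)] $\mathbf c_x\in\sV_x^\vee$ and $\mathbf c_x^\perp\cap\sV_x=\sA_x$ for all $x\in C$;
\item[(2)] $(X,L)$ is $G$-equivariantly K-polystable;
\item[(3)] $(X,L)$ is $\bG$-uniformly K-stable. For this item we assume that $X$ is not $G\times{\rm k}^\times$-spherical.
\end{itemize}
\end{theo}

For $L=-K_X$ the class $\theta$ is ample, and $\mathbf c_x$ is the vector $\kappa_P-\mathbf b(\Delta_x^O(K_X^{-1}))$ of \cite{LL}, because both compute the same invariant \cite[Corollary 5.7]{LL}. So we recover \cite[Theorem 1.1]{LL}. Positivity of $\theta$ also occurs in the sufficient conditions of Zhou-Zhu \cite{ZZ} and Dervan \cite{Der}. Barycenter criteria near $-K_X$ were proved for several classes of spherical varieties in \cite{De}.

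One would like the barycenter criterion to hold for every $L$. It does not, even on $\Q$-Fano varieties, so the concave functions in Theorem \ref{main} are needed.

\begin{prop}\label{sharp}
In each of the following classes there is a polarized klt variety of complexity 1 with $g=0$ which satisfies Theorem \ref{bary} (1) and is not equivariantly K-semistable:
\begin{itemize}
\item[(a)] $n$-folds with $-K_X-\delta\frac{\bar S}{n+1}L$ big, for any given $n\geq2$ and $0<\delta<1$;
\item[(b)] $\Q$-Fano threefolds.
\end{itemize}
\end{prop}

When $\theta$ is not big, we do not claim that K-polystability implies uniform K-stability.

Section 2 contains preliminaries. In Section 3 we describe all equivariant test configurations. In Section 4 we compute their invariants and prove the two theorems. Section 5 gives an explicit family of cscK classes and proves Proposition \ref{sharp}. The Appendix proves two lemmas on valuation cones.

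\subsection*{Notations and conventions}
\begin{itemize}
\item $X$ is normal, projective and klt, and $L$ is ample and $G$-linearized;
\item line bundles are written additively, $R_k={\rm H}^0(X,kL)$ and $R=\bigoplus_kR_k$;
\item $a_X(v)$ is the log discrepancy of a valuation $v$, and $0$ is the trivial valuation;
\item $\rho$ is half the sum of the positive roots, and $S^\vee$ is the dual cone of $S$;
\item $d\lambda$ and $d\sigma$ are the lattice measures on $\Delta$ and $\partial\Delta$.
\end{itemize}

\section{Preliminaries}

\subsection{Test configurations and K-stability}
We follow \cite[Sections 5 and 7]{BHJ}. Test configurations $(\mathcal X,\mathcal L)$ are normal, relatively ample and compactified over $\mathbb P^1$. They correspond to finitely generated filtrations $\sF$ of $R$ with normal Rees algebra.

Write $\mathcal X_0=\sum_ib_iE_i$ and let $v_i$ be the restriction of $b_i^{-1}\ord_{E_i}$ to ${\rm k}(X)$. Let $b_ic_i$ be the coefficient of $E_i$ in the vertical divisor $\mathcal L-L$, taken on a model dominating $X\times\mathbb P^1$. For $\tau\in\mathbb Z$ and sufficiently divisible $k$,
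\begin{equation}\label{filt}
\sF^\tau R_k=\{s\in R_k\mid v_i(s)+kc_i\geq\tau\text{ for all }i\}.
\end{equation}
With ${\rm E}^{\rm NA}=\mathcal L^{n+1}/((n+1)L^n)$, the non-Archimedean Mabuchi functional is
\begin{equation}\label{MNA}
{\rm M}^{\rm NA}=\sum_i\frac{b_iE_i\cdot\mathcal L^n}{L^n}a_X(v_i)+\frac{K_X\cdot\mathcal L^n}{L^n}+\bar S\,{\rm E}^{\rm NA}.
\end{equation}
Also ${\rm J}^{\rm NA}=\Lambda_{\max}-{\rm E}^{\rm NA}$, where $\Lambda_{\max}=\sup\{\tau/k\mid\sF^\tau R_k\neq0\}$. If the average weight on $R_k$ is $F_0k+F_1+O(k^{-1})$, we put ${\rm Fut}=-2F_1$. Then ${\rm Fut}\geq{\rm M}^{\rm NA}$, with equality exactly when $\mathcal X_0$ is reduced.

Equivariant K-semistability means that ${\rm Fut}\geq0$, or equivalently ${\rm M}^{\rm NA}\geq0$, on all equivariant test configurations. K-polystability requires in addition that ${\rm Fut}$ vanish only on products. The pair $(X,L)$ is $\bG$-uniformly K-stable if there is $\epsilon>0$ such that, on each $\bG$-equivariant test configuration, ${\rm M}^{\rm NA}$ is at least $\epsilon$ times the infimum of ${\rm J}^{\rm NA}$ over its twists by $\bT$.

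Since $X$ is klt, there is $\alpha>0$ such that
\begin{equation}\label{alpha}
\alpha\,v(s)\leq k\,a_X(v)
\end{equation}
for all divisorial $v$ and all $0\neq s\in R_k$ \cite[Section 9]{BHJ}.

\subsection{$G$-varieties of complexity 1}
We refer to \cite{Ti} and \cite[Section 2]{LL}. Choose $B$-semiinvariant functions $e_\mu$ of weight $\mu\in\Gamma$, multiplicatively in $\mu$. A $G$-invariant divisorial valuation is determined by $x\in C$ and $(\ell,h)\in\Gamma_\Q^*\times\Q_{\geq0}$ through
$$v(\psi e_\mu)=\ell(\mu)+h\ord_x\psi,\qquad\psi\in{\rm k}(C).$$
It is \emph{central} if $h=0$, and then $x$ is irrelevant. The pairs $(\ell,h)$ which occur over $x$ are the rational points of a solid rational polyhedral cone $\sV_x$.

If $G$ has an open orbit, then $g=0$. Otherwise $X$ is of \emph{one-parameter type}, and every non-central $B$-stable prime divisor is $G$-stable.

The torus $\bT$ acts by scalars on the isotypic components of $R_k$. So every $G$-equivariant test configuration is $\bG$-equivariant. Twisting by $\xi\in\sA$ adds a linear function of the highest weight, with gradient $\xi$, to the weights of the filtration \cite[Section 4.4]{LL}.

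\subsection{Ample line bundles}
Fix a $B$-semiinvariant rational section $s_0$ of $L$, of weight $\lambda_0$. The polytope $\Delta\subset\lambda_0+\Gamma_\R$ and the functions $A_x$ describe the highest weight vectors of $R_k$. These are the sections
\begin{equation}\label{sections}
\psi\,e_{k(\lambda-\lambda_0)}s_0^k,\qquad\lambda\in\Delta\cap(\lambda_0+\tfrac1k\Gamma),\qquad\ord_x\psi\geq-kA_x(\lambda)\ \text{ for all }x\in C.
\end{equation}
We have $A>0$ in the interior of $\Delta$. Every rational point of $\Delta$ occurs for some $k$, since highest weight vectors span a finitely generated algebra. The simple module of highest weight $k\lambda$ has dimension $\pi(k\lambda+\rho)$. Here $\pi(\lambda)=\prod\langle\lambda,\gamma^\vee\rangle/\langle\rho,\gamma^\vee\rangle$, the product being over the positive roots $\gamma$ not orthogonal to $\Delta$. Also $n={\rm rk}\,\Gamma+\deg\pi+1$.

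\begin{lem}\label{hilbert}
For sufficiently divisible $k$, we have $\dim R_k=Vk^n+\frac12V'k^{n-1}+O(k^{n-2})$, where
$$V'=\int_\Delta\big(A\langle\nabla\pi,2\rho\rangle+\chi\pi\big)d\lambda+\int_{\partial\Delta}A\pi\,d\sigma.$$
Consequently $\bar S=V'/V$ and $\bF_x(1)=0$.
\end{lem}

\begin{proof}
For $g=0$ this is \cite[Lemma 2.13]{LL}, and the same count works in general. By Riemann-Roch, the multiplicity of $k\lambda$ is $\sum_x\lfloor kA_x(\lambda)\rfloor+1-g$ unless $kA(\lambda)$ is below a fixed bound. There are $O(k^{{\rm rk}\,\Gamma-1})$ exceptional weights, each with bounded error, and they contribute $O(k^{n-2})$. On a domain of linearity, the fractional part of $kA_x(\lambda)$ is periodic on the lattice, with mean $\frac12(1-1/h_x)$. The formula now follows from two-term Euler-Maclaurin summation \cite[Lemma 7.8]{LL}.
\end{proof}

The next two lemmas are proved in the Appendix.

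\begin{lem}\label{generic}
There are a finite set $\Sigma_0\subset C$ and a cone $\sV_*$ such that $A_x=0$ and $\sV_x=\sV_*$ for $x\notin\Sigma_0$. Moreover, $(\ell,h)\in\sV_*$ implies $(\ell,0)\in\sV_*$.
\end{lem}

We will also use tuples indexed by finite sets larger than $\Sigma$. For them $\bar f$, $w_x$ and $\bM$ are defined by the same formulas. The function $\bar f$ is always concave and continuous. Since $f_x$ is non-decreasing in $t$, the function $w_x$ vanishes on the top $\{t=A-A_x\}$ of $\Delta_x$.

\begin{lem}\label{top}
If $X$ is of one-parameter type, then the gradient of $\bar f$ lies in $\sV_{\rm c}$ for every tuple $f$.
\end{lem}

\section{Equivariant test configurations}

\subsection{Filtrations defined by valuations}
A \emph{datum} is a non-empty finite set $\varphi=\{(v_i,c_i)\}$, where the $v_i$ are $G$-invariant $\Q$-valued divisorial or trivial valuations and $c_i\in\Q$. It defines a filtration $\sF_\varphi$ of $R$ by \eqref{filt}, with $\tau\in\R$. If a valuation is repeated, only its smallest constant matters. We write $\varphi\leq\varphi'$ if $\sF_\varphi\subset\sF_{\varphi'}$. Every $G$-equivariant test configuration comes from a datum, because the connected group $G$ preserves each $E_i$.

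We extend ${\rm M}^{\rm NA}$ to data by differentiating a volume, as in \cite{DL,Li2,BJ1}. Formula \eqref{filt} makes sense for any ample $\Q$-line bundle $L'$. Let $W(L',c)$ be the limit of the total weight on ${\rm H}^0(X,kL')$ divided by $Vk^{n+1}$. Adding a constant $b$ to all $c_i$ adds $b\,L'^n/L^n$ to $W$. So in studying $W$ we may assume that all $c_i>0$, and also that the $v_i$ are distinct.

Choose a smooth ${\rm k}^\times$-equivariant model over $X\times\mathbb P^1$ whose central fibre has components $E_i$, of multiplicities $b_i$, inducing the $v_i$. Let $\mathcal B=L'+\sum_ib_ic_iE_i+Z$, where $Z$ is a large multiple of the sum of the other components. The space of sections of $k\mathcal B$ is $\bigoplus_{\tau\in\mathbb N}\sF^\tau{\rm H}^0(X,kL')$. Hence
$$W(L',c)=\frac{\vol(\mathcal B)}{(n+1)L^n}.$$
The volume is $C^1$ on the big cone \cite[Theorem A]{BFJ}. So $W$ extends to a $C^1$ function of $(L',c)$, homogeneous of degree $n+1$. By log-concavity of the volume, $W(L,\cdot)$ has convex superlevel sets. Since it commutes with adding constants, it is concave.

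At the point $(L,c)$, put
$${\rm E}=W,\qquad m_i=\frac{\partial W}{\partial c_i},\qquad{\rm E}_\eta=\frac{d}{ds}\Big|_{s=0}W(L+s\eta,c).$$
Then $m_i\geq0$, $\sum_im_i=1$, and ${\rm E}_\eta$ is linear in the class $\eta$. Euler's identity reads
\begin{equation}\label{euler}
{\rm E}_L=(n+1){\rm E}-\sum_im_ic_i.
\end{equation}
Define
\begin{equation}\label{M-datum}
{\rm M}(\varphi)=\sum_im_i\,a_X(v_i)+{\rm E}_{K_X}+\bar S\,{\rm E}.
\end{equation}

Suppose we add pairs to $\varphi$ without changing $\sF_\varphi$. The new $W$ is at most the old one, with equality at $(L,c)$, so they have the same differential there. Thus ${\rm M}(\varphi)$ depends only on $\sF_\varphi$.

For the datum of a test configuration, take the model to dominate $\mathcal X$. Then $\mathcal B-\mathcal L$ is effective and exceptional over $\mathcal X$. For the same reason as above, the volume has the same differential at $\mathcal B$ and at $\mathcal L$, namely intersection with $(n+1)\mathcal L^n$. Comparing with \eqref{MNA} gives ${\rm M}={\rm M}^{\rm NA}$.

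\begin{lem}\label{compare}
Let $\varphi\leq\varphi'$, and mark the quantities of $\varphi'$ with a prime.
\begin{itemize}
\item[(1)] If a pair $(v,c)$ belongs to both data, then its masses satisfy $m\leq m'$.
\item[(2)] For every effective $\Q$-Cartier divisor $D$,
$${\rm E}_D-\sum_im_iv_i(D)\leq{\rm E}'_D-\sum_jm'_jv'_j(D).$$
In particular, ${\rm E}_P\leq{\rm E}'_P$ for every ample $P$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\mathscr G$ be the filtration of $(v,c-\epsilon)$. Lowering $c$ by $\epsilon$ replaces $\sF$ with $\sF\cap\mathscr G$. The total weight on $R_k$ drops by $\int\dim(\sF^\tau/(\sF^\tau\cap\mathscr G^\tau))\,d\tau$, and this is monotone in $\sF$. Let $k\to\infty$, divide by $\epsilon$, and let $\epsilon\to0$.

(2) For small rational $s>0$, multiplication by the equation of $ksD$ embeds ${\rm H}^0(X,k(L-sD))$ in $R_k$. The induced filtration on this subspace is that of the datum $\{(v_i,c_i+sv_i(D))\}$. So the normalized total weight on the quotient tends to
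$$W(L,c)-W\big(L-sD,(c_i+sv_i(D))_i\big).$$
The quotient filtration is monotone in $\sF$. Divide by $s$ and let $s\to0$. For the last assertion, take $D\sim_\Q P$ containing the centre of none of the valuations.
\end{proof}

\subsection{Combinatorial data}
To a pair $(v_i,c_i)$ with $v_i=(\ell_i,h_i)\in\sV_x$, attach the affine function
$$u_i(\lambda,t)=\ell_i(\lambda-\lambda_0)+h_it+v_i(s_0)+c_i.$$
For the section $s$ in \eqref{sections} we have $v_i(s)+kc_i=k\,u_i(\lambda,\frac1k\ord_x\psi)$. The points $(\lambda,\frac1k\ord_x\psi)$ are dense in $\Delta_x$. Some highest weight vector has $v_i(s)=0$, because $L$ is semiample and $v_i$ is invariant. With \eqref{alpha} this gives
\begin{equation}\label{osc}
\min_{\Delta_x}u_i=c_i,\qquad\max_{\Delta_x}u_i\leq c_i+a_X(v_i)/\alpha.
\end{equation}

Let $f_x$ be the minimum of the $u_i$ with $v_i\in\sV_x$, or a large constant if there is no such $i$. We index this tuple by a finite set containing $\Sigma$ and the points under the non-central $v_i$. Conversely, the affine pieces of a rational piecewise linear tuple form a datum with the same $\bar f$ and $w_x$.

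Put
\begin{equation}\label{phi}
\phi_x(\lambda,\tau)=\max\Big\{0,\ \frac{\tau-u_i(\lambda,-A_x(\lambda))}{h_i}\ \Big|\ v_i\in\sV_x,\ h_i>0\Big\},\qquad\tilde A_x=A_x-\phi_x,
\end{equation}
and $\tilde A=\sum_x\tilde A_x$. Then $\bar f(\lambda)$ is the largest $\tau$ such that $\tilde A(\lambda,\tau)\geq0$ and $\tau\leq u_i(\lambda)$ for all central $v_i$. A section \eqref{sections} lies in $\sF^{k\tau}R_k$ if and only if
\begin{equation}\label{filt-sections}
\tau\leq\bar f(\lambda)\quad\text{and}\quad\ord_x\psi\geq-k\tilde A_x(\lambda,\tau)\ \text{ for all }x.
\end{equation}
For $\tau\leq\bar f(\lambda)$, the number $\phi_x(\lambda,\tau)$ is the length of $\{t\mid f_x(\lambda,t)<\tau\}$. Hence
\begin{equation}\label{fubini}
\int_{-\infty}^{\bar f}\phi_x\,d\tau=\int w_x\,dt,\qquad\big|\{\tau\leq\bar f\mid\phi_x>0\}\big|=w_x(\lambda,-A_x).
\end{equation}
Counting the sections \eqref{filt-sections}, we find $\Lambda_{\max}=\max\bar f$ and ${\rm E}(\varphi)=\mathbf E(f)$, where
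$$\mathbf E(f)=\frac1V\Big(\int_\Delta\bar fA\pi\,d\lambda-\sum_x\int_{\Delta_x}w_x\pi\,d\lambda\,dt\Big).$$
So ${\rm J}^{\rm NA}$ and its infimum over twists are
$$\bJ(f)=\max\bar f-\mathbf E(f),\qquad\bJ_\bT(f)=\inf_{\xi\in\sA}\bJ(f+\xi).$$

These formulas make sense on all of $\sC$. The functionals $\bM$ and $\bJ_\bT$ are continuous for the uniform norm. The infimum over $\xi$ is attained, so $\bJ_\bT$ vanishes exactly on trivial tuples. Finally, $\varphi\leq\varphi'$ implies $\bar f\leq\bar f'$, and therefore
\begin{equation}\label{J-compare}
\bJ_\bT(f)\leq\bJ_\bT(f')+{\rm E}(\varphi')-{\rm E}(\varphi).
\end{equation}

\subsection{Finite generation}

\begin{prop}\label{fg}
If $g=0$, every datum defines a $G$-equivariant test configuration. If $g>0$, this holds after adding to the datum the affine pieces of $\bar f-\epsilon$, for any rational $\epsilon>0$.
\end{prop}

\begin{proof}
The added pieces come from central valuations by Lemma \ref{top}. The Rees algebra is cut out by valuations, so it is normal. It is finitely generated as soon as its subalgebra spanned by highest weight vectors is \cite[Appendix D]{Ti}.

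By \eqref{filt-sections}, that subalgebra is the multisection ring on $C$ of the divisors $\sum_x\tilde A_x(\lambda,\tau)[x]$. These depend in a rational piecewise linear way on $(\lambda,\tau)$ in the polyhedron $\{\tau\leq\bar f\}$. Such a ring is finitely generated if the divisors at rational points are semiample (cf. \cite{AH}). Their degrees $\tilde A$ are non-negative, which settles the case $g=0$.

After the truncation we have $\tau\leq\bar f-\epsilon$, so the degree is positive unless $A(\lambda)=0$. In that case the divisor is $\sum_xA_x(\lambda)[x]$. It has degree 0 and a multiple of it has a section, so it is torsion.
\end{proof}

\section{The Mabuchi functional and K-stability}

\subsection{The non-Archimedean Mabuchi functional}

\begin{theo}\label{formula}
For every datum $\varphi$ with tuple $f$, we have ${\rm M}(\varphi)=\bM(f)$.
\end{theo}

\begin{proof}
Both sides are continuous as $\epsilon\to0$ in Proposition \ref{fg}, the left side because $W$ is $C^1$. So we may assume that $\varphi$ defines a test configuration. Both sides are homogeneous and are unchanged by adding a constant. So we may also assume that the $v_i$ are $\mathbb Z$-valued and the $c_i$ are positive integers. Then $\mathcal X_0$ is reduced and ${\rm M}={\rm Fut}$.

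The pair $(\mathcal X,\mathcal L)$ is a polarized $G\times{\rm k}^\times$-variety of complexity 1. Its polytope is $\tilde\Delta=\{0\leq\tau\leq\bar f\}$ and its concave functions are the $\tilde A_x$. Apply Lemma \ref{hilbert} to it, and call the coefficients $\tilde V$ and $\tilde V'$. Then $\tilde V=V\mathbf E(f)$. We compute $\tilde V'$ term by term.

The bottom of $\tilde\Delta$ contributes $V$. At points of the top where $\tilde A>0$, the function $\bar f$ equals some $u_i$ with $v_i$ central, and so has integral gradient. Thus the top contributes $\int_\Delta\tilde A(\lambda,\bar f)\pi\,d\lambda$.

Where $\phi_x>0$, the gradient of $\tilde A_x$ is $(\ell_i,-1)/h_i$ for some $i$. Its denominator is $h_i$, and $1/h_i=\partial_\tau\phi_x$. Hence
$$\tilde\chi=\chi+\sum_{x:\,\phi_x>0}\Big(\partial_\tau\phi_x-\frac1{h_x}\Big).$$
By \eqref{fubini},
$$\tilde A(\lambda,\bar f)+\int_0^{\bar f}\tilde\chi\,d\tau=A+\chi\bar f-\sum_x\frac{w_x(\lambda,-A_x)}{h_x}.$$
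The walls of $\tilde\Delta$ and the term containing $\nabla\pi$ involve only $\int_0^{\bar f}\tilde A\,d\tau=A\bar f-\sum_x\int w_x\,dt$. Adding up, and recalling that $w_x$ vanishes on the top of $\Delta_x$, we get for any point $y\in C$
$$\tilde V'=2V+\int\bar f\,d\nu_y-\sum_x\int w_x\,d\nu_x.$$

The total weight on $R_k$ is
$$\dim{\rm H}^0(\mathcal X,k\mathcal L)-\dim R_k=\tilde Vk^{n+1}+\tfrac12(\tilde V'-2V)k^n+O(k^{n-1}).$$
Therefore ${\rm Fut}=(\bar S\tilde V-\tilde V'+2V)/V=\bM(f)$.
\end{proof}

\subsection{Reduction to finitely many points}

\begin{prop}\label{merge}
For every datum there is one whose non-central valuations lie over $\Sigma$, with the same value of $\bJ_\bT$ and no larger value of $\bM$.
\end{prop}

\begin{proof}
Let $x$ be the point of $\Sigma\setminus\Sigma_0$, and let $y\notin\Sigma$. We move the valuations over $y$ to $x$.

Since $A_x=A_y=0$, formula \eqref{phi} reads $\phi_x=\max\{0,l_i\}$ and $\phi_y=\max\{0,l_j\}$, with affine functions $l_i$ and $l_j$ of $(\lambda,\tau)$. Thus
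$$\phi_x+\phi_y=\max\{0,\ l_i,\ l_j,\ l_i+l_j\}.$$
Each $l_j$ comes from a valuation over $x$, as $\sV_x=\sV_y$. The function $l_i+l_j$ comes from a positive multiple of $(\ell_i/h_i,1)+(\ell_j/h_j,0)$, which lies in $\sV_x$ by Lemma \ref{generic}. So there is a datum with $\phi'_x=\phi_x+\phi_y$ and $\phi'_y=0$, whose other pairs are unchanged.

It has the same $\tilde A$ and $\bar f$. By \eqref{fubini},
$$\int w'_x\,dt=\int w_x\,dt+\int w_y\,dt,\qquad w'_x(\lambda,0)=\max\{w_x(\lambda,0),w_y(\lambda,0)\}.$$
Hence $\bJ_\bT$ is unchanged, and $\bM$ drops by $\frac1V\int_\Delta\min\{w_x(\lambda,0),w_y(\lambda,0)\}\pi\,d\lambda\geq0$. Repeat this for each $y$.
\end{proof}

\subsection{The gradient estimate}
Fix a norm on $\Gamma_\R\times\R$. For $N>0$ let
$$\sC_N=\{f\in\sC\mid -N\leq f_x\leq0\text{ and }|\nabla f_x|\leq N\text{ for all }x,\ \bJ_\bT(f)\geq\tfrac12\}.$$
This set is compact by the Arzel\`a-Ascoli theorem.

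\begin{prop}\label{gradient}
There is $N$, depending only on $(X,L)$ and the choices above, with the following property. Let $f\in\sC$ be rational and piecewise linear, with $1\leq\bJ_\bT(f)\leq\bJ(f)\leq2$ and $\bM(f)\leq1$. Then there is $f'\in\sC_N$ with $\bM(f')\leq\bM(f)$.
\end{prop}

\begin{proof}
We scale down the valuations of large log discrepancy, and show that the gain in the first term of \eqref{M-datum} outweighs the other changes. The quantity $a_i$ below is modelled on the combination of log-density and potential used by Chen-Cheng \cite{CC}.

\emph{Step-1. Normalization.} Let $\varphi$ be the datum of $f$. After adding a constant, $\max\bar f=0$, so that ${\rm E}\geq-2$. Add the pair $(0,0)$. Then delete the pairs with $c_i>0$, and keep only the smallest constant for each valuation. The filtration is unchanged.

Fix an integer $p\geq1$ with $P=pL-K_X$ ample. Put
$$p_1=\bar S+(n+1)p>0,\qquad b=5p_1+2,\qquad a_i=a_X(v_i)+p|c_i|.$$
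By \eqref{euler} and \eqref{M-datum}, every datum with all $c_i\leq0$ satisfies
\begin{equation}\label{M-P}
{\rm M}=\sum_im_ia_i-{\rm E}_P+p_1{\rm E}.
\end{equation}

\emph{Step-2. There is an integer $N_0\geq1$, independent of $f$, such that $a_i>N_0$ implies $a_i\geq b|c_i|$.} Suppose that $a_i<b|c_i|$ and $v_i\in\sV_x$. By \eqref{osc}, we have $u_i\leq c_i/2$ on the image of $\Delta_x$ under a homothety of ratio $\min\{1,\alpha/(2b)\}$ centred at a vertex. There are finitely many such images. So their masses for $V^{-1}\pi\,d\lambda\,dt$ are at least a fixed $\eta>0$. Since $\varphi\leq\{(v_i,c_i),(0,0)\}$,
$$-2\leq{\rm E}\leq\frac1V\int_{\Delta_x}\min\{u_i,0\}\,\pi\,d\lambda\,dt\leq-\frac\eta2|c_i|.$$
Hence $a_i<4b/\eta$, and any $N_0\geq4b/\eta$ works.

\emph{Step-3. Truncation.} Let $s_i=1$ if $a_i\leq N_0$, and $s_i=N_0/a_i$ otherwise. Put
$$\varphi'=\{(s_iv_i,s_ic_i)\},\qquad\varphi''=\{(v_i,s_ic_i)\}.$$
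If $0\neq s\in\sF_\varphi^\tau R_k$, then $\tau\leq0$, and so $s_i(v_i(s)+kc_i)\geq s_i\tau\geq\tau$. Thus $\varphi\leq\varphi'$. Also $\varphi'\leq\varphi''$, because $v_i(s)\geq0$. By concavity of $W(L,\cdot)$ and Step-2,
\begin{equation}\label{loss}
0\leq{\rm E}'-{\rm E}\leq{\rm E}(\varphi'')-{\rm E}\leq\sum_im_i(1-s_i)|c_i|\leq\frac1b\sum_im_i(a_i-N_0)_+.
\end{equation}

All pairs of $\varphi'$ have $a'_j\leq N_0$, and the pairs of $\varphi$ with $a_i\leq N_0$ also belong to $\varphi'$. By Lemma \ref{compare} (1),
$$\sum_jm'_j(N_0-a'_j)\geq\sum_im_i(N_0-a_i)_+.$$
Since both sets of masses sum to 1, this says that
$$\sum_im_ia_i-\sum_jm'_ja'_j\geq\sum_im_i(a_i-N_0)_+.$$
Lemma \ref{compare} (2), applied to $\varphi\leq\varphi'\leq\{(0,0)\}$, gives ${\rm E}_P\leq{\rm E}'_P\leq0$. From \eqref{M-P} and \eqref{loss} we conclude that
$${\rm M}-{\rm M}'\geq(b-p_1)({\rm E}'-{\rm E})\geq0,\qquad{\rm M}'\geq p_1{\rm E}'\geq-2p_1.$$
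As ${\rm M}\leq1$, it follows that ${\rm E}'-{\rm E}\leq(1+2p_1)/(b-p_1)=\frac12$.

Let $f'$ be the tuple of $\varphi'$. Then $\bJ_\bT(f')\geq\frac12$ by \eqref{J-compare}, and $\bM(f')\leq\bM(f)$ by Theorem \ref{formula}. By \eqref{osc}, we have $-N_0\leq f'_x\leq0$, and the affine pieces of $f'_x$ have oscillation at most $N_0/\alpha$ on the solid polytope $\Delta_x$. This bounds their gradients.
\end{proof}

\subsection{K-stability criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Every $f\in\sC$ is a uniform limit of rational piecewise linear elements of $\sC$: take minima of supporting affine functions and perturb their slopes inside the rational cones $\sV_x$. By Proposition \ref{fg}, the functions $\bar f$ and $w_x$ are then uniform limits of those of test configurations.

By Theorem \ref{formula}, K-semistability therefore implies $\bM\geq0$ on $\sC$. The converse follows from Proposition \ref{merge}. In the same way, (2) implies $\bM\geq\epsilon\bJ_\bT$ on $\sC$, which gives (1).

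(1)$\Rightarrow$(2). For $\xi\in\sA$ both $\pm\xi$ lie in $\sC$. So $\bF(\xi)=0$, and $\bM$ is invariant under twists. By compactness there is $\epsilon\in(0,1]$ with $\bM\geq\epsilon$ on $\sC_N$.

Consider a test configuration with $\bJ_\bT>0$. By Proposition \ref{merge} we may replace it with a rational piecewise linear $f\in\sC$. After a rational twist and rescaling, $1\leq\bJ_\bT(f)\leq\bJ(f)\leq2$. Either $\bM(f)>1$, or Proposition \ref{gradient} applies. In both cases $\bM(f)\geq\epsilon\geq\frac\epsilon2\bJ_\bT(f)$.

(2)$\Rightarrow$(3). A polarized manifold which is $\bG$-uniformly K-stable for models, for a reductive group $\bG$ of automorphisms, admits a cscK metric \cite[Theorem 6.5]{Li1}. The uniform inequality passes from test configurations to models, because equivariant models are limits of equivariant test configurations with convergent entropy \cite[Corollary A]{Tr}.

(3)$\Rightarrow$(1). By \cite[Theorem A]{BJ2}, a cscK manifold is $\widehat{\rm K}$-polystable. This means that ${\rm M}^{\rm NA}\geq0$ on non-Archimedean metrics of finite energy, with equality only for those induced by a real cocharacter of a torus in ${\rm Aut}(X,L)$. In particular $\bM\geq0$.

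Suppose that $\bM(f)=0$, and approximate $f$ by test configurations as above. By \eqref{filt-sections} their metrics converge uniformly, to a $G$-invariant metric. As ${\rm M}^{\rm NA}$ is lower semicontinuous, it vanishes on the limit. So the limit is induced by a real cocharacter $\xi$. The group $G$ maps into the parabolic subgroup of $\xi$, hence into one of its Levi subgroups. Thus we may assume that the torus generated by $\xi$ commutes with $G$. Since $X$ is not $G\times{\rm k}^\times$-spherical, this torus acts trivially on ${\rm k}(X)^B$, and so it acts through $\bT$. Hence $\bJ_\bT(f)=0$, and $f$ is trivial.
\end{proof}

In some cases the criterion becomes a linear one on $\Delta$.

\begin{cor}\label{central}
Let $X$ be of one-parameter type. Suppose that $\bar SAh_x<2$ almost everywhere for all $x$, which holds for example if $K_X\cdot L^{n-1}\geq0$. Then $(X,L)$ is $\bG$-uniformly K-stable if and only if $\bF(u)\geq0$ for all Lipschitz concave $u$ on $\Delta$ with gradient in $\sV_{\rm c}$, with equality only for affine $u$ with gradient in $\sA$.
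\end{cor}

\begin{proof}
For necessity take $f_x=u$ for all $x$. Conversely, let $f\in\sC$. As a function of $t$, the function $w_x\geq0$ is convex and vanishes at the top. So $\int w_x\,dt\leq\frac12Aw_x(\lambda,-A_x)$. Since $\langle\nabla\pi,\rho\rangle\geq0$, we get $-\bF_x(w_x)\geq0$, with equality only if $w_x=0$. By Lemma \ref{top} the hypothesis applies to $u=\bar f$, and Theorem \ref{main} (1) follows.
\end{proof}

\subsection{The barycenter criterion}

\begin{proof}[Proof of Theorem \ref{bary}]
Let $\varphi$ be a datum. Put $\varphi_i=\{(v_i,c_i)\}$, with $v_i\in\sV_{x_i}$, and $d_i={\rm E}(\varphi_i)-{\rm E}(\varphi)\geq0$. For $\varphi_i$ we have $\bar f-w_{x_i}=u_i$. So Theorem \ref{formula} gives ${\rm M}(\varphi_i)=\langle\mathbf c_{x_i},v_i\rangle$.

Consider the linear form
$$\mathfrak D(\eta)=\sum_im_i{\rm E}_\eta(\varphi_i)-{\rm E}_\eta(\varphi).$$
Apply Lemma \ref{compare} (2) to $\varphi\leq\varphi_i$ and average with the weights $m_i$. The terms $v_i(D)$ cancel. So $\mathfrak D\geq0$ on effective classes, and hence on pseudoeffective ones. By \eqref{euler}, $\mathfrak D(L)=(n+1)\sum_im_id_i$. Thus \eqref{M-datum} gives
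\begin{equation}\label{split}
{\rm M}(\varphi)=\sum_im_i\langle\mathbf c_{x_i},v_i\rangle+\mathfrak D(\theta).
\end{equation}
Together with Proposition \ref{fg}, this proves the statement on semistability.

Now let $\theta$ be big. Then $\theta-\frac{\epsilon}{n+1}L$ is $\Q$-effective for some $\epsilon>0$, and \eqref{split} yields
\begin{equation}\label{split2}
{\rm M}(\varphi)\geq\sum_im_i\big(\langle\mathbf c_{x_i},v_i\rangle+\epsilon d_i\big).
\end{equation}

An integral $v\in\sV_x$ defines a test configuration with ${\rm Fut}=\langle\mathbf c_x,v\rangle$, which is a product exactly when $v\in\sA_x$. Since $\mathbf c_x$ and $\sV_x$ are rational, (2) implies (1).

Assume (1), and let $\varphi$ be a test configuration with ${\rm Fut}=0$. Its central fibre is reduced, so the $v_i$ are integral. By \eqref{split2}, some $i$ has $v_i\in\sA_{x_i}$ and $d_i=0$. The polyhedron $\{\tau\leq\bar f\}$ and the functions $\tilde A_x$ of $\varphi$ are dominated by those of $\varphi_i$, and $d_i=0$ forces them to be equal. By \eqref{filt-sections}, $\sF_\varphi=\sF_{\varphi_i}$, which defines a product. This proves (2).

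If $X$ is not $G\times{\rm k}^\times$-spherical, then $\sA_x=\sA$ for all $x$ \cite[Corollary 4.8]{LL}. Only finitely many different triples $(\sV_x,\Delta_x,\mathbf c_x)$ occur. By compactness of the unit spheres in the cones $\sV_x/\sA$, condition (1) is then equivalent to an inequality $\bM\geq\epsilon'\bJ_\bT$ for data consisting of one pair. By \eqref{split2} and \eqref{J-compare}, such an inequality extends to all data with the constant $\min\{\epsilon,\epsilon'\}$. So (1) is equivalent to (3).
\end{proof}

\section{Examples}

In this section $G$ is a torus, so $\pi=1$. We allow $L$ to be a $\Q$-line bundle.

\subsection{Blow-ups over an elliptic curve}
Let $C$ be a complex elliptic curve and $r,d\geq1$. Let $X$ be the blow-up of $C\times(\mathbb P^1)^r$ at all torus fixed points in $d$ fibres over $C$. Let $F$ be a fibre, $E$ the total exceptional divisor, and
$$L=aF+\mathscr O(2,\dots,2)-\epsilon E,\qquad a,\epsilon\in\Q_{>0}.$$

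\begin{prop}
If $(r+1)d\epsilon<a<2/r$, then $c_1(L)$ contains a cscK metric, for every $C$ and every choice of the fibres.
\end{prop}

\begin{proof}
We have $\epsilon<1$ and $d\epsilon<a$. So $L$ is positive on the torus invariant curves, whose finitely many classes generate the cone of curves, and $L$ is ample. The data are
$$\Delta=[-1,1]^r,\qquad h_x=1,\qquad\chi=0,\qquad A=a-d\Big(\sum_j|\lambda_j|-r+\epsilon\Big)_+.$$
As $A$ is non-increasing along rays from $0$, we have $\bar S=\int_{\partial\Delta}A\,d\sigma/V\leq r$. Thus Corollary \ref{central} applies.

Let $u$ be concave and not affine. Then $u^*(\lambda)=u(0)-\frac12(u(\lambda)+u(-\lambda))$ is convex, non-negative, non-zero and vanishes at $0$. Hence $\int_\Delta u^*d\lambda\leq\frac1{r+1}\int_{\partial\Delta}u^*d\sigma$. By symmetry,
$$V\bF(u)=\int_{\partial\Delta}Au^*d\sigma-\bar S\int_\Delta Au^*d\lambda\geq\Big(a-d\epsilon-\frac{ra}{r+1}\Big)\int_{\partial\Delta}u^*d\sigma>0.$$
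Symmetry also shows that $\bF$ vanishes on affine functions. Now apply Corollary \ref{central} and Theorem \ref{main}.
\end{proof}

\subsection{Failure of the barycenter criterion}
The following examples are in the spirit of Donaldson's unstable toric surfaces \cite[Section 7]{Do}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $(X,L)$ be toric, with polytope $Q\subset\R^n$ invariant under all sign changes of the coordinates. Regard it as a variety of complexity 1 with $\lambda=(y_1,\dots,y_{n-1})$ and $t=y_n$.

Over $x=0,\infty$ we have $\Delta_x=Q$, and $\nu_x$ is the lattice measure on $\partial Q$. So $\mathbf c_x=0$, and $\sA_x=\sV_x$ because these valuations are toric. Over the other points, $\mathbf c_x=(0,\beta)$ with
\begin{equation}\label{beta}
\beta=1+\frac1V\Big(\frac{\bar S}2\int_\Delta A^2d\lambda-\int_\Delta\chi A\,d\lambda-\frac12\int_{\partial\Delta}A^2d\sigma\Big).
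\end{equation}
If $\beta>0$, then $\mathbf c_x\in\sV_x^\vee$ for all $x$. A product configuration and its inverse have opposite Futaki invariants, so $\sA_x\subset\mathbf c_x^\perp$. Central valuations are toric, so Theorem \ref{bary} (1) holds.

(a) Choose a rational $a>0$ such that $\vartheta=\frac n{n+1}((n-1)a+1)$ satisfies $1<\vartheta<1/\delta$. For a large integer $q$ let
$$Q=\{|y_j|\leq1,\ |y_1|+q|y_j|\leq q+a\ \text{ for }2\leq j\leq n\}.$$
Up to signs, its vertices are $(a,1,\dots,1)$ and $(q+a,0,\dots,0)$. The vectors $(1-q,1,\dots,1)$ and $(1,0,\dots,0)$, respectively, pair to 1 with the primitive outer normals at these vertices. So $X$ is Gorenstein, and hence klt.

The slices $\{y_1={\rm const}\}$ are cubes. Omitting a common factor $2^n$, we get
\begin{align*}
\int_Qdy&=\frac qn+a,&\int_Q|y_1|\,dy&=\frac{q^2}{n(n+1)}+O(q),\\
\int_{\partial Q}d\sigma&=(n-1)a+1,&\int_{\partial Q}|y_1|\,d\sigma&=\frac qn+O(1).
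\end{align*}
As $q\to\infty$, it follows that $\frac{(q+a)\bar S}{n+1}\to\vartheta$ and $\bF(-|y_1|)\to1-\vartheta<0$. So $(X,L)$ is unstable for large $q$.

The coefficients of $L$ along the toric divisors are $1$ and $q+a$. Hence all coefficients of $-K_X-\delta\frac{\bar S}{n+1}L$ are positive for large $q$, and this class is big. Finally $A\leq2$ and $\chi>0$, so \eqref{beta} gives $\beta\geq1-2\bar S>0$.

(b) For a large integer $q$ let
$$Q=\{|y_1|+q|y_2|\leq q,\ |y_2|+|y_3|\leq2\}.$$
Replacing both right-hand sides with 1 does not change the normal fan, so $X$ is $\Q$-Fano. Here $A=2(2-|y_2|)$ and $\chi=2$. The area of $\Delta$ is $2q$, while $\partial\Delta$ has lattice length 4. So the integrals over $\partial\Delta$ are negligible as $q\to\infty$.

We use the values
\begin{align*}
\int_0^1(1-s)(2-s)\,ds&=\frac56,&\int_0^1(1-s)^2(2-s)\,ds&=\frac7{12},&\int_0^1(1-s)(2-s)^2ds&=\frac{17}{12}.
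\end{align*}
They give $\bar S\to\frac35$ and
$$\bF(-|y_1|/q)\to\frac35\Big(\frac13-\frac35\cdot\frac7{12}\Big)=-\frac1{100},\qquad\beta\to\frac{51}{50}-1=\frac1{50}.$$
So for large $q$ the pair $(X,L)$ is unstable and satisfies Theorem \ref{bary} (1).
\end{proof}

\section{Appendix}

\subsection{Lemmas on valuation cones}
Call a $B$-semiinvariant rational function \emph{positive} if every $G$-invariant divisorial valuation is non-negative on it. The tail vectors of $R$ are positive, and they cut out the valuation cones \cite[Proposition 2.4]{LL}. Their weights span a finitely generated semigroup \cite{AB}. Hence there are finitely many positive functions $\psi_je_{\mu_j}$ whose weights generate the cone $\sV_{\rm c}^\vee$.

\begin{proof}[Proof of Lemma \ref{generic}]
Suppose that $x$ is not a zero or pole of any $\psi_j$, and let $(\ell,h)\in\sV_x$. Then $\ell(\mu_j)\geq0$ for all $j$, so $(\ell,0)\in\sV_x$. It remains to show that $\sV_x$ is the same for almost all $x$.

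We first claim that each $\sV_x$ is cut out of $\{h\geq0\}$ by finitely many positive functions. The cone $\sV_x^\vee$ is generated by $(0,1)$ and finitely many rational points $(\mu,t)$ in which $t$ is minimal for the given $\mu$. After multiplying such a point by a positive integer, there is a positive function $\psi e_\mu$, and $\ord_x\psi\geq t$ by minimality. After taking a further multiple, there is a function on $C$ which is regular away from $x$ and has order $t-\ord_x\psi$ at $x$. Its product with $\psi e_\mu$ is positive and realizes $(\mu,t)$. This proves the claim.

Extend scalars to an algebraic closure of ${\rm k}(C)$, and let $\sV_*$ be the valuation cone over the tautological point of $C$. Its finitely many generators are $G$-stable prime divisors on birational models. For almost all $x$ they specialize to $G$-stable divisors over $x$ with the same $(\ell,h)$. So $\sV_*\subset\sV_x$ for almost all $x$.

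By the claim, $\sV_*$ is cut out by finitely many positive functions. Write each as $s'/s$, with highest weight vectors $s$ and $s'$ of the same degree. Positivity means that the base ideal of $\langle G\cdot s'\rangle$ is integral over that of $\langle G\cdot s\rangle$, because the Rees valuations of an invariant ideal are invariant. Equations of integral dependence specialize at almost all $x$, and so do the orders at the marked point. Hence $\sV_x\subset\sV_*$ for almost all $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top}]
Let $\psi e_\mu$ be positive, and let $\lambda$ be an interior point of $\Delta$. Let $(t_x)$ attain the maximum defining $\bar f(\lambda)$, and put $t_x=0$ outside the index set. For small $s>0$, set
$$\lambda'=\lambda+s\mu,\qquad t'_x=t_x+s\ord_x\psi.$$
The inequalities $t_x\geq-A_x(\lambda)$ are imposed by the non-central $B$-stable divisors. These divisors are $G$-stable, so positivity gives $t'_x\geq-A_x(\lambda')$ for all $x\in C$.

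In particular $t'_x\geq0$ outside the index set. As $\sum_{x\in C}t'_x=0$, the sum over the index set is at most 0, and $(\lambda',t'_x)\in\Delta_x$. Since $\nabla f_x\in\sV_x$, positivity also gives $f_x(\lambda',t'_x)\geq f_x(\lambda,t_x)$. Increasing one $t'_x$ to make the sum zero, we obtain $\bar f(\lambda+s\mu)\geq\bar f(\lambda)$. The weights $\mu$ generate $\sV_{\rm c}^\vee$, so $\nabla\bar f\in\sV_{\rm c}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V. Alexeev and M. Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. 14 (2005).

\bibitem{AH} K. Altmann and J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).

\bibitem{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon and C. T\o nnesen-Friedman, \emph{Extremal K\"ahler metrics on projective bundles over a curve}, Adv. Math. 227 (2011).

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

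\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

\bibitem{BJ1} S. Boucksom and M. Jonsson, \emph{A non-Archimedean approach to K-stability, II: divisorial stability and openness}, arXiv:2206.09492.

\bibitem{BJ2} S. Boucksom and M. Jonsson, \emph{On the Yau-Tian-Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.

\bibitem{CLS} B. Chen, A.-M. Li and L. Sheng, \emph{Uniform K-stability for extremal metrics on toric varieties}, J. Differential Equations 257 (2014).

\bibitem{CC} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021).

\bibitem{De} T. Delcroix, \emph{Uniform K-stability of polarized spherical varieties}, with an appendix by Y. Odaka, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

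\bibitem{Der} R. Dervan, \emph{Alpha invariants and K-stability for general polarizations of Fano varieties}, Int. Math. Res. Not. (2015).

\bibitem{DL} R. Dervan and E. Legendre, \emph{Valuative stability of polarised varieties}, Math. Ann. 385 (2023).

\bibitem{Do} S. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002).

\bibitem{IS} N. Ilten and H. S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity 1}, Duke Math. J. 166 (2017).

\bibitem{Ju} S. Jubert, \emph{A Yau-Tian-Donaldson correspondence on a class of toric fibrations}, Ann. Inst. Fourier 73 (2023).

\bibitem{Li1} C. Li, \emph{Geodesic rays and stability in the cscK problem}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{Li2} C. Li, \emph{K-stability and Fujita approximation}, arXiv:2102.09457.

\bibitem{LL} Y. Li and Z. Li, \emph{Uniform K-stability of $G$-varieties of complexity 1}, arXiv:2407.14901.

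\bibitem{Ti} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem{Tr} A. Trusiani, \emph{A solution to the Yau-Tian-Donaldson conjecture through special Fujita approximations}, with an appendix by S. Boucksom, arXiv:2605.30063.

\bibitem{ZZ} B. Zhou and X. Zhu, \emph{Relative K-stability and modified K-energy on toric manifolds}, Adv. Math. 219 (2008).

\end{thebibliography}

\end{document}
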